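\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\Err}{\mathsf{Err}}
\newcommand{\lip}{\mathsf{Lip}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sgn}{sgn}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
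\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{The Price of an Unknown Link in Active Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Active regression with an unknown link asks to minimize $\norm{f(Ax)-b}_p$ over $x\in\R^d$ and over all $1$-Lipschitz functions $f$, while reading few of the $n$ entries of $b$. The best known $(1+\eps)$-approximation reads $O(d^{\frac p2\vee1}/\eps^{p\vee2}\cdot\poly\log n)$ entries, and it was left open whether the dependence on $n$ can be removed, as it can when $f$ is known. We show that it cannot, and we determine this dependence for every $p\ge1$. For non-adaptive algorithms the price of the unknown link is a factor of $\log n$. In particular, their query complexity is $\Theta(d^{p/2}\log n/\eps^p)$ when $p\ge2$, $d\ge1/\eps$ and $n\ge\poly(d/\eps)$. For adaptive algorithms the price is additive: $(d^{\frac p2\vee1}+\log n)/\eps^{p\vee2}\cdot\poly\log(d/\eps)$ queries in two rounds suffice, and neither term can be dropped.
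\end{abstract}

\section{Introduction}

In active regression, a matrix $A\in\R^{n\times d}$ of data points is available for free, whereas each entry of the label vector $b\in\R^n$ has to be paid for. For the linear problem $\min_x\norm{Ax-b}_p$, the number of labels needed for a $(1+\eps)$-approximation is well understood. \citet{CP19} treated $p=2$, \citet{CD21} and \citet{PPP21} treated $p=1$, and \citet{MMWY22} treated general $p$. These results share two features. The number of queries does not depend on $n$, and all queries can be chosen before any label is seen.

The single-index model replaces $Ax$ with $f(Ax)$, where a Lipschitz \emph{link function} $f$ is applied to each entry. Suppose first that $f$ is known. \citet{GMH23} showed that $\poly(d)$ queries cannot give a purely relative error, and introduced an additive error proportional to $\norm{Ax^*}_p^p$, where $x^*$ is the optimal solution. Following the constant-factor approximations of \citet{HLST24} and \citet{COLT24}, \citet{LT25} obtained a $(1+\eps)$-approximation with $d^{\frac p2\vee1}/\eps^{p\vee2}\cdot\poly\log(d/\eps)$ non-adaptive queries. Thus both features of the linear problem survive.

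In the usual statistical form of the model, however, the link is unknown and has to be learned together with $x$. \citet{COLT24} gave a constant-factor approximation in this setting for $p=2$, using $O(d/\eps^2\cdot\poly\log n)$ queries. \citet{ILTW26} recently gave a $(1+\eps)$-approximation for all $p\ge1$, using
\begin{equation}\label{eq:previous}
O\big(d^{\frac p2\vee1}/\eps^{p\vee2}\cdot\poly\log n\big)
\end{equation}
non-adaptive queries. Both bounds grow with $n$. \citet{ILTW26} observed that the argument which eliminates $n$ for a known link breaks down, and they left open whether the $\log n$ factors can be removed. The answer decides whether an arbitrarily large data set can be fitted with a fixed budget of labels.

Like the works on single-index models cited above, we count only queries. The optimization problems that arise after the labels have been read are assumed to be solved by an oracle.

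\subsection{Problem Definition}

Let $\lip$ be the set of $1$-Lipschitz functions $f:\R\to\R$ with $f(0)=0$. We are given $A\in\R^{n\times d}$ with $n\ge2$, a small $\eps>0$, and query access to $b\in\R^n$. Let
\[
\cL(f,x)=\norm{f(Ax)-b}_p^p\qquad\text{and}\qquad\opt=\min_{f\in\lip,\ x\in\R^d}\cL(f,x),
\]
and let $(f^*,x^*)$ be a minimizer with the smallest value of $\norm{Ax^*}_p$. The task studied by \citet{ILTW26} is to find $(\hat f,\hat x)\in\lip\times\R^d$ with
\begin{equation}\label{eq:weak}
\cL(\hat f,\hat x)\le(1+\eps)\opt+\eps\norm{Ax^*}_p^p.
\end{equation}
Our lower bounds hold for this task. Our algorithms meet the stronger requirement
\begin{equation}\label{eq:strong}
\cL(\hat f,\hat x)\le(1+\eps)\cL(f,x)+\eps\norm{Ax}_p^p\qquad\text{for all }(f,x)\in\lip\times\R^d.
\end{equation}
An algorithm is \emph{non-adaptive} if its queries do not depend on $b$. The question that we answer is the following.
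\begin{quote}
\emph{How does the number of queries needed for \eqref{eq:weak} grow with $n$, with and without adaptivity?}
\end{quote}

\subsection{Our Results}

Throughout, $p\ge1$ is fixed, hidden constants depend only on $p$, and $\eps$ is smaller than a constant depending on $p$. Our first result replaces the $\poly\log n$ in \eqref{eq:previous} with a single logarithm.

\begin{theorem}\label{thm:one}
Let $p>1$. There is a non-adaptive algorithm that makes $O\big(d^{\frac p2\vee1}\log n/\eps^{p\vee2}\big)$ queries and satisfies \eqref{eq:strong} with probability at least $0.9$. For $p=1$, the same holds with an extra factor of $\poly\log(d/\eps)$.
\end{theorem}

Our main algorithmic result is that one more round turns this product into a sum.

\begin{theorem}\label{thm:two}
Let $p>1$. There is an algorithm that makes
\[
O\Big(\big(d^{\frac p2\vee1}\log^4(d/\eps)+\log n\big)\big/\eps^{p\vee2}\Big)
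\]
queries in two rounds and satisfies \eqref{eq:strong} with probability at least $0.9$. For $p=1$, the same holds with an extra factor of $\poly\log(d/\eps)$.
\end{theorem}

The next theorem shows that the product is necessary without adaptivity, and that the sum is necessary with any number of rounds.

\begin{theorem}\label{thm:lower}
Suppose that $n\ge(d/\eps)^C$ for a sufficiently large $C=C(p)$, and let
\[
(N_0,K_0)=\begin{cases}
(d,\ \eps^{-2})&p=1,\\
(d,\ \eps^{-1})&1<p<2,\\
(d^{p/2}(d\wedge\eps^{-1}),\ \eps^{1-p})&p\ge2.
\end{cases}
\]
Every algorithm that satisfies \eqref{eq:weak} with probability at least $4/5$ must make $\Omega((N_0+\log n)K_0)$ queries in the worst case. If it is non-adaptive, it must make $\Omega(N_0K_0\log n)$ queries.
\end{theorem}

Hence the question of \citet{ILTW26} has a negative answer, already for $d=1$. For every $p$ and every fixed small $\eps$, the query complexity is $d^{\frac p2\vee1}\log n$ without adaptivity and $d^{\frac p2\vee1}+\log n$ with it, up to $\poly\log d$ factors. The gap is nearly quadratic when the two terms are equal. For $p\ge2$ and $d\ge1/\eps$, Theorem~\ref{thm:one} is optimal in all three parameters up to a constant factor. For $p=1$, both upper bounds are optimal up to $\poly\log(d/\eps)$ factors. We do not determine the best power of $\eps$ for $1<p<2$, nor in the $\log n$ term of Theorem~\ref{thm:two} for $p\ge2$.

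\section{Proof Overview}

\subsection{Upper Bound}

\paragraph{Where $n$ Enters}
Many short rows can carry as much of $\norm{Ax}_p^p$ as a few long ones. The entries of $Ax$ may therefore occupy about $\log n$ dyadic scales of equal importance, and a Lipschitz function can behave independently on each scale. So $f$ has about $\log n$ degrees of freedom. Under Lewis weight sampling, one sample estimates the loss of a fixed pair $(f,x)$ with a relative variance that can be as large as $d^{\frac p2\vee1}$. A union bound over $f$ multiplies these two quantities.

\paragraph{Separating the Index from the Link}
We minimize an estimate of the loss plus a multiple of $\norm{Ax}_p^p$, a regularizer used by \citet{COLT24} and \citet{LT25}. Since $\norm{f(Ax)}_p^p$ can be computed without labels and $\norm b_p^p$ does not affect the minimizer, we estimate only the remaining cross term. We bound its error by a sum of two terms, by an argument similar to the chain rule of \citet{Mau16}. The first is the supremum of a \emph{linear} process in $x$, which Lewis weights control with no dependence on $n$. The second is $\sqrt{\log n}$ times the largest standard deviation at a \emph{single} $x$. This gives Theorem~\ref{thm:one}. It also shows that, for Theorem~\ref{thm:two}, we only need to reduce the variance.

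\paragraph{Reducing the Variance}
If row $i$ is sampled with probability $q_i$, the variance at $x$ is governed by $\sum_i\abs{b_i}^p\abs{(Ax)_i}^p/q_i$. Sampling proportionally to $\abs{b_i}^p$ would make this quantity free of $d$, but it requires all the labels. Instead, consider
\begin{equation}\label{eq:Q}
\cQ=\conv\big\{(\abs{(Ax)_i}^p)_{i\in[n]}:\norm{Ax}_p\le1\big\}
\end{equation}
and let $q$ maximize $\sum_i\abs{b_i}^p\log q_i$ over $\cQ$. The optimality condition, familiar from log-optimal portfolios \citep[Chapter~16]{CT06}, reads
\[
\sum_i\frac{\abs{b_i}^p\abs{(Ax)_i}^p}{q_i}\le\norm b_p^p\,\norm{Ax}_p^p\qquad\text{for all }x,
\]
which is the bound that we want. Our first round solves this maximization on a sample. The resulting $q$ may neglect some rows with large labels. We show that $\cQ$ is small enough that, for every $x$, the neglected rows contribute little to the cross term.

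\subsection{Lower Bound}

The hard matrix has $N$ directions, each repeated at $\Theta(\log n)$ scales. The labels are nonzero along a single direction, where they hide one sign per scale. The index $x$ selects the direction and the link $f$ stores the signs. Learning one sign takes about $K$ queries. A non-adaptive algorithm does not know the direction, so it has to pay $K\log n$ in each of the $N$ directions. An adaptive algorithm still has to pay this amount once.

\section{Preliminaries}

\paragraph{Notation}
We write $a\vee b$ and $a\wedge b$ for the maximum and the minimum, and $a\lesssim b$ if $a\le Cb$ for some $C=C(p)$. The covering number of a pseudometric space $(T,\delta)$ at radius $s$ is $\cN(T,\delta,s)$. We set
\[
D=d^{\frac p2\vee1},\qquad\rho=\eps^{p\vee2},\qquad\kappa=\eps^2/\rho,\qquad L=\log(2n/\eps),\qquad\ell=\log(2d/\eps),
\]
and we let $\Lambda=1$ if $p>1$ and $\Lambda=\ell^4$ if $p=1$. For the upper bounds we may assume that $A$ has full column rank, since only its column space matters. We may also delete the zero rows, since every pair $(f,x)$ predicts $0$ on them.

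\paragraph{Lewis Weights}
By the theorem of \citet{Lew78} (see also \citealp{CP15}), there are weights $w_i>0$ and unit vectors $v_i\in\R^d$ such that, after an invertible change of the variable $x$,
\begin{equation}\label{eq:lewis}
(Ax)_i=w_i^{1/p}\inner{v_i}x\qquad\text{and}\qquad\sum_iw_iv_iv_i^\top=I_d.
\end{equation}
We work in these coordinates. Taking traces shows that $\mu_i=w_i/d$ is a probability vector. Write $\norm x_{w,r}=(\sum_iw_i\abs{\inner{v_i}x}^r)^{1/r}$, so that $\norm x_{w,p}=\norm{Ax}_p$ and $\norm x_{w,2}=\norm x_2$. For $p\ge2$, H\"older's inequality gives $\norm x_2\le d^{1/2-1/p}\norm{Ax}_p$. For $p\le2$ we have $\norm x_2^2\le\norm x_2^{2-p}\norm{Ax}_p^p$, so $\norm x_2\le\norm{Ax}_p$. In both cases,
\begin{equation}\label{eq:sens}
\abs{(Ax)_i}^p\le D\mu_i\norm{Ax}_p^p.
\end{equation}

\paragraph{Suprema of Random Processes}
Let $\xi_j$ be independent random signs and $g_j$ independent standard Gaussians. We use the following classical facts. See \citet{LT91} for (a) and (c), \citet{Tal14} for (b), and \citet{JSZ85} for (d).

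\begin{lemma}\label{lem:tools}
\leavevmode
\begin{enumerate}[label=(\alph*),nosep]
\item (Symmetrization and contraction.) For independent $X_j$ and any class of functions $h$,
\[
\E\sup_h\abs[\Big]{\sum_j\big(h(X_j)-\E h(X_j)\big)}\le2\E\sup_h\abs[\Big]{\sum_j\xi_jh(X_j)}.
\]
If each $h_j$ is $\lambda_j$-Lipschitz with $h_j(0)=0$, then for every bounded $T\subseteq\R^m$,
\[
\E\sup_{t\in T}\abs[\Big]{\sum_j\xi_jh_j(t_j)}\lesssim\E\sup_{t\in T}\abs[\Big]{\sum_jg_j\lambda_jt_j}.
\]
\item (Generic chaining.) If $(X_t)_{t\in T}$ has subgaussian increments with respect to $\delta$ and vanishes at some point of $T$, then $\E\sup_t\abs{X_t}\lesssim\gamma_2(T,\delta)$. Talagrand's functional satisfies
\begin{gather*}
\gamma_2(T,\delta)\lesssim\int_0^\infty\sqrt{\log\cN(T,\delta,s)}\,ds,\\
\gamma_2(T_1\times T_2,\delta_1+\delta_2)\lesssim\gamma_2(T_1,\delta_1)+\gamma_2(T_2,\delta_2).
\end{gather*}
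If $\delta$ is the $L_2$ distance of a centered Gaussian process $(G_t)$, then $\gamma_2(T,\delta)\lesssim\E\sup_tG_t$.
\item (Dual Sudakov inequality.) For every norm on $\R^d$, the Euclidean unit ball $B_2^d$ satisfies $\log\cN(B_2^d,\norm\cdot,s)\lesssim(\E\norm g)^2/s^2$, where $g$ is a standard Gaussian vector.
\item (Rosenthal's inequality.) For independent symmetric $X_j$ and $r\ge2$,
\[
\E\abs[\Big]{\sum_jX_j}^r\le(Cr)^r\Big[\Big(\sum_j\E X_j^2\Big)^{r/2}+\sum_j\E\abs{X_j}^r\Big].
\]
\end{enumerate}
\end{lemma}

\paragraph{Covering Numbers}
The next two lemmas are proved in Appendix~\ref{sec:entropy}. The first measures the size of $\lip$, and the second the size of the set $\cQ$ in \eqref{eq:Q}. For $v\in\R^n$ we write $v(i)=v_i/\mu_i$ for its density with respect to $\mu$. By \eqref{eq:sens}, every $q\in\cQ$ has $0\le q(i)\le D$.

\begin{lemma}\label{lem:lipcover}
For $0<t_-<t_+$, let $\norm f_*=\sup\{\abs{f(t)}/\abs t:t_-\le\abs t\le t_+\}$. Then $\log\cN(\lip,\norm\cdot_*,\theta)\lesssim\theta^{-1}\log(2t_+/t_-)$ for all $\theta>0$.
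\end{lemma}

\begin{lemma}\label{lem:Qcover}
Let $T\subseteq[n]$ satisfy $\log\abs T\lesssim\ell$, let $0<\delta\le D$ and let $C_2=2^{p+2}$. There is a family of at most $\exp\big(O(\frac D\delta\ell^2\log\frac{2D}\delta)\big)$ functions on $T$ such that, for every $q\in\cQ$, some member $\tilde q$ satisfies
\[
q(i)/C_2-\delta\le\tilde q(i)\le C_2q(i)+\delta\qquad\text{for all }i\in T.
\]
\end{lemma}

\section{Upper Bound}

\subsection{Algorithm}

Let $B=\norm b_p^p$ and define the cross term $Z(u,\beta)=\abs{u-\beta}^p-\abs u^p-\abs\beta^p$. Then
\begin{equation}\label{eq:split}
\cL(f,x)=B+\norm{f(Ax)}_p^p+\sum_iZ\big(f((Ax)_i),b_i\big).
\end{equation}
Let $\chi:[0,\infty]\to[0,1]$ be equal to $1$ on $[0,1]$, equal to $0$ on $[2,\infty]$, and linear on $[1,2]$. We switch the cross term off when $(Ax)_i$ is much larger than $b_i$, by setting
\[
z_i(f,t)=Z(f(t),b_i)\,\chi(\eps\abs t/\abs{b_i}),
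\]
with $z_i=0$ if $b_i=0$.

Algorithm~\ref{alg:fit} samples from a mixture of the Lewis weights and a given vector $q$. Algorithm~\ref{alg:two} uses a first round of queries to choose $q$. The minimum in Algorithm~\ref{alg:fit} is attained because each $z_i$ is bounded and continuous, and $\lip$ is compact under locally uniform convergence. The maximum in Algorithm~\ref{alg:two} is attained and finite because $\cQ$ is compact and contains a vector with positive entries.

\begin{algorithm}[ht]
\caption{$\texttt{Fit}(q)$}\label{alg:fit}
\begin{algorithmic}[1]
\REQUIRE $A$, $\eps$, query access to $b$, and a nonnegative vector $q\in\R^n$
\STATE $\pi'\gets(D\mu+Lq)/\rho$, \quad $m\gets\lceil\norm{\pi'}_1\rceil$, \quad $\pi\gets m\pi'/\norm{\pi'}_1$
\STATE Draw $i_1,\dots,i_m$ independently from the distribution $\pi/m$ and query $b_{i_1},\dots,b_{i_m}$
\STATE $\tau\gets C_0\Lambda\eps$, where $C_0=C_0(p)$ is a large constant
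\STATE Return a minimizer $(\hat f,\hat x)\in\lip\times\R^d$ of
\[
\norm{f(Ax)}_p^p+\sum_{j=1}^m\frac{z_{i_j}(f,(Ax)_{i_j})}{\pi_{i_j}}+\tau\norm{Ax}_p^p
\]
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{Active Regression in Two Rounds}\label{alg:two}
\begin{algorithmic}[1]
\REQUIRE $A$, $\eps$, and query access to $b$
\STATE $m_0\gets\lceil D\ell^4/\rho\rceil$
\STATE Draw $i_1,\dots,i_{m_0}$ independently from $\mu$ and query $b_{i_1},\dots,b_{i_{m_0}}$
\STATE Let $q\in\cQ$ maximize $\sum_{j:\,b_{i_j}\ne0}(\abs{b_{i_j}}^p/\mu_{i_j})\log q_{i_j}$
\STATE Return $\texttt{Fit}(q)$, run with fresh randomness
\end{algorithmic}
\end{algorithm}

\subsection{Correctness}

If $b=0$, both algorithms return $\hat x=0$, which is optimal. Assume from now on that $B>0$, and let $P_i=\abs{b_i}^p/B$. For nonnegative numbers $Y,P,q$, define
\[
F(Y,P,q)=\sqrt{YP/\rho}\ \wedge\ \frac{YP}q,
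\]
with $F=0$ if $YP=0$. The second expression is the contribution of a row to the variance. The first will bound the error made by ignoring the row. The following definition charges each row the smaller of the two.

\begin{definition}
A nonnegative vector $q\in\R^n$ is \emph{$C_1$-balanced} if $\sum_iF(\abs{(Ax)_i}^p,P_i,q_i)\le C_1$ whenever $\norm{Ax}_p\le1$.
\end{definition}

The sampling error of $\texttt{Fit}(q)$ is
\[
\Err(f,x)=\sum_{j=1}^m\frac{z_{i_j}(f,(Ax)_{i_j})}{\pi_{i_j}}-\sum_{i=1}^nz_i(f,(Ax)_i).
\]
Both upper bounds follow from the next two lemmas, which are proved in Sections~\ref{sec:conc} and~\ref{sec:first}.

\begin{lemma}\label{lem:conc}
If $q$ is $O(1)$-balanced, then $\displaystyle\E\sup_{f\in\lip,\,x\in\R^d}\frac{\abs{\Err(f,x)}}{B+\norm{Ax}_p^p}\lesssim\Lambda\eps$.
\end{lemma}

\begin{lemma}\label{lem:first}
With probability at least $0.98$, the vector $q$ in Algorithm~\ref{alg:two} is $O(1)$-balanced.
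\end{lemma}

We also need some elementary properties of $Z$. Let $W(t,\beta)=(\abs t\wedge\abs\beta)(\abs t\vee\abs\beta)^{p-1}$, which is nondecreasing in $\abs t$ and in $\abs\beta$.

\begin{lemma}\label{lem:cross}
Let $\abs u,\abs{u'}\le\abs t$. Then $\abs{Z(u,\beta)}\lesssim W(t,\beta)$. Suppose in addition that $0<\eps\abs\beta\le\abs t\le2\abs\beta/\eps$, and let $V=\kappa\abs{t\beta}^p$. Then
\begin{enumerate}[label=(\alph*),nosep]
\item $W(t,\beta)\lesssim\sqrt V$;
\item $\abs{\partial_uZ(u,\beta)}\lesssim\abs\beta^{p-1}$ if $p\le2$, and $\abs{\partial_uZ(u,\beta)}\lesssim\sqrt V/\abs t$ if $p>2$, wherever the derivative exists;
\item if $\abs{u-u'}\le\theta\abs t$, then $\abs{Z(u,\beta)-Z(u',\beta)}^2\lesssim\theta^{p\wedge2}V$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\abs u\le\abs\beta$, then $\abs u^p$ and $\abs[\big]{\abs{u-\beta}^p-\abs\beta^p}$ are both $O(\abs u\abs\beta^{p-1})$. As $Z$ is symmetric, this gives $\abs{Z(u,\beta)}\lesssim W(u,\beta)\le W(t,\beta)$. Next,
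\[
W(t,\beta)^2=\abs{t\beta}^p\Big(\frac{\abs t\vee\abs\beta}{\abs t\wedge\abs\beta}\Big)^{p-2}.
\]
This proves (a), and it shows that $W(s,\beta)^2\le\abs{s\beta}^p$ for all $s$ when $p\le2$.

Let $\psi(s)=\sgn(s)\abs s^{p-1}$, so that $\partial_uZ=p(\psi(u-\beta)-\psi(u))$. For $p>2$ this is at most $O(\abs\beta(\abs t\vee\abs\beta)^{p-2})=O(W(t,\beta)/\abs t)$ in absolute value, which gives (b) and (c). For $p\le2$ we have $\abs{\psi(s)-\psi(s')}\le2\abs{s-s'}^{p-1}$, which gives (b). Moreover, $Z(u,\beta)-Z(u',\beta)$ is a second difference of $\abs\cdot^p$ with steps $u-u'$ and $-\beta$. Integrating $p\psi$ along the shorter step bounds it by $2pW(u-u',\beta)$, which gives (c).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:one} and~\ref{thm:two}]
Let $q$ be $O(1)$-balanced and consider $\texttt{Fit}(q)$. Define
\[
\hat\cL(f,x)=B+\norm{f(Ax)}_p^p+\sum_j z_{i_j}(f,(Ax)_{i_j})/\pi_{i_j}.
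\]
The numbers $z_i(f,t)$ and $Z(f(t),b_i)$ differ only when $\abs{b_i}<\eps\abs t$, and then by $O(\eps\abs t^p)$. So if $C_0$ is large enough, \eqref{eq:split}, Lemma~\ref{lem:conc} and Markov's inequality show that, with probability at least $0.99$,
\[
\abs{\hat\cL(f,x)-\cL(f,x)}\le\tau(B+\norm{Ax}_p^p)\qquad\text{for all }f,x.
\]
The output minimizes $\hat\cL(f,x)+\tau\norm{Ax}_p^p$. Hence, for all $f$ and $x$,
\begin{align*}
\cL(\hat f,\hat x)&\le\hat\cL(\hat f,\hat x)+\tau\norm{A\hat x}_p^p+\tau B\\
&\le\hat\cL(f,x)+\tau\norm{Ax}_p^p+\tau B\le\cL(f,x)+2\tau(B+\norm{Ax}_p^p).
\end{align*}
Since $\abs{f(t)}\le\abs t$, we have $B\le2^{p-1}(\cL(f,x)+\norm{Ax}_p^p)$. This proves \eqref{eq:strong} with $O(\Lambda\eps)$ in place of $\eps$. We then rescale $\eps$, by a constant if $p>1$ and by $\poly\log(d/\eps)$ if $p=1$.

For Theorem~\ref{thm:one}, take $q=D\mu$. It does not depend on $b$, and it is $1$-balanced by \eqref{eq:sens}. The number of queries is $\lceil D(1+L)/\rho\rceil$. Here $L\lesssim\log n$ unless $n<1/\eps$, in which case we can read all of $b$.

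For Theorem~\ref{thm:two}, use Algorithm~\ref{alg:two} and Lemma~\ref{lem:first}. Every $q\in\cQ$ has $\norm q_1\le1$, so the number of queries is at most $m_0+\lceil(D+L)/\rho\rceil\lesssim(D\ell^4+\log n)/\rho$.
\end{proof}

\subsection{Concentration Bounds}\label{sec:conc}

Fix $R\ge B$, and let $X_R=\{x:\norm{Ax}_p^p\le R\}$ and $\Delta=\eps\sqrt{RB}$. By \eqref{eq:sens}, every $x\in X_R$ satisfies $\abs{(Ax)_i}\le t_i:=(D\mu_iR)^{1/p}$. Define
\[
\lambda_i=\begin{cases}\abs{b_i}^{p-1}&p\le2,\\ \sqrt\kappa\,\abs{b_i}^{p/2}t_i^{p/2-1}&p>2.\end{cases}
\]
Rows with $b_i=0$ do not contribute to $\Err$. For these rows, $\lambda_i$ and all functions defined below are taken to be zero. Recall that $\pi_i\ge D\mu_i/\rho$ and $\pi_i\ge Lq_i/\rho$.

\subsubsection{The Linear Process}

\begin{lemma}\label{lem:linear}
Let $\cG_R=\E\sup_{x\in X_R}\abs{\sum_jg_j\lambda_{i_j}(Ax)_{i_j}/\pi_{i_j}}$. Then
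\[
\cG_R\lesssim\begin{cases}\eps R\,\ell^{3/2}&p=1,\\ \eps R^{1/p}B^{1-1/p}&1<p\le2,\\ \eps\sqrt{RB}&p>2.\end{cases}
\]
\end{lemma}

\begin{proof}
Let $\zeta=\sum_jg_j\lambda_{i_j}w_{i_j}^{1/p}v_{i_j}/\pi_{i_j}$, so that $\cG_R=\E\sup_{x\in X_R}\abs{\inner\zeta x}$. For $p>2$, we use $D^{2/p}=d$ to get
\[
\E\norm\zeta_2^2=\sum_i\frac{\lambda_i^2w_i^{2/p}}{\pi_i}\le\sum_i\frac{\kappa\rho\abs{b_i}^p(D\mu_iR)^{1-2/p}(d\mu_i)^{2/p}}{D\mu_i}=\eps^2BR^{1-2/p}d^{2/p-1}.
\]
The claim follows because $\norm x_2\le d^{1/2-1/p}R^{1/p}$ on $X_R$.

Now let $p\le2$, so that $w_i/\pi_i\le\eps^2$. Let $r\ge2$ have conjugate exponent $r'$. By \eqref{eq:lewis} and H\"older's inequality, $\abs{\inner\zeta x}\le\norm\zeta_{w,r}\norm x_{w,r'}$. Put $c_i=\lambda_iw_i^{1/p-1}$. For a fixed $k$, the variable $\inner\zeta{v_k}$ is a sum of $m$ independent symmetric terms $\zeta_j$, and for $s\ge2$,
\[
\sum_j\E\abs{\zeta_j}^s=\E\abs{g_1}^s\sum_i\pi_i\Big(\frac{c_iw_i}{\pi_i}\Big)^s\abs{\inner{v_i}{v_k}}^s\le s^{s/2}\eps^{2(s-1)}\sum_iw_ic_i^s\inner{v_i}{v_k}^2.
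\]
Apply Rosenthal's inequality, using this bound with $s=2$ and $s=r$. Since $\sum_iw_i\inner{v_i}{v_k}^2=1$, Jensen's inequality gives
\[
\E\abs{\inner\zeta{v_k}}^r\le(Cr^{3/2}\eps)^r\sum_iw_ic_i^r\inner{v_i}{v_k}^2.
\]
Multiplying by $w_k$ and summing over $k$ yields $\E\norm\zeta_{w,r}\lesssim r^{3/2}\eps(\sum_iw_ic_i^r)^{1/r}$.

If $p>1$, take $r'=p$. Then $\sum_iw_ic_i^r=B$ and $\norm x_{w,r'}\le R^{1/p}$. If $p=1$, take $r=2+\log d$. Then $\sum_iw_ic_i^r\le d\le e^r$. Also $\norm x_{w,r'}\le R$, because both $\norm x_{w,1}$ and $\max_i\abs{\inner{v_i}x}$ are at most $R$.
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:conc}}

For a family $h=(h_i)$ of functions of $(f,t)$, let $e(h)$ be the expected supremum of the absolute sampling error over $\lip\times X_R$, with $h_i$ in place of $z_i$. We split $z$ into three parts and bound $e$ for each of them.

\paragraph{Small Entries}
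Let $\beta_i=\abs{b_i}+(B/n)^{1/p}$, so that $\sum_i\beta_i^p\lesssim B$. Put
\[
z_i^0(f,t)=z_i(f,t)\,\chi\big(\abs t/(\eps\beta_i)\big)\qquad\text{and}\qquad z_i'=z_i-z_i^0.
\]
By Lemma~\ref{lem:cross}, $\abs{z_i^0}\lesssim W(2\eps\beta_i,\beta_i)=2\eps\beta_i^p$. This bound does not depend on $f$ or $x$, so $e(z^0)\lesssim\eps B\le\Delta$.

The function $z_i'$ vanishes unless $\eps\beta_i\le\abs t\le2\abs{b_i}/\eps$. Thus parts (a)--(c) of Lemma~\ref{lem:cross} apply on its support. Furthermore, $z_i'$ depends only on the values of $f$ on $t_-\le\abs t\le t_+$, where $t_-=\eps(B/n)^{1/p}$ and $t_+=2B^{1/p}/\eps$. We use the seminorm $\norm\cdot_*$ of Lemma~\ref{lem:lipcover} for this range, and note that $\log(2t_+/t_-)\lesssim L$.

\paragraph{Undersampled Entries}
Define
\[
V_i(t)=\kappa\abs{tb_i}^p,\qquad U_i(t)=\lambda_i\abs t\wedge\sqrt{V_i(t)},\qquad G_i(t)=\frac{\Delta\abs t^pP_i}{Rq_i},\qquad H_i=U_i\wedge G_i,
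\]
with $G_i=\infty$ if $q_i=0$. Writing $Y=\abs t^p/R$, we have
\begin{equation}\label{eq:identities}
\sqrt{V_i(t)}=\Delta\sqrt{YP_i/\rho}\qquad\text{and}\qquad\frac{V_i(t)}{\pi_i}\le\frac\Delta L\,G_i(t).
\end{equation}
In particular $H_i(t)\le\Delta F(Y,P_i,q_i)$. As $q$ is balanced, $\sum_iH_i((Ax)_i)\lesssim\Delta$ for all $x\in X_R$.

The function $H_i$ is a minimum of multiples of $\abs t$, $\abs t^{p/2}$ and $\abs t^p$, so $\abs{H_i'(t)}\le pH_i(t)/\abs t\le p\lambda_i$ almost everywhere. Lemma~\ref{lem:tools}(a) therefore gives
\begin{equation}\label{eq:Hhat}
\E\hat H\lesssim\Delta+\cG_R,\qquad\text{where}\quad\hat H=\sup_{x\in X_R}\sum_j\frac{H_{i_j}((Ax)_{i_j})}{\pi_{i_j}}.
\end{equation}
Now put
\[
\varphi_i(f,t)=z_i'(f,t)\,\chi\big(G_i(t)/U_i(t)\big)\qquad\text{and}\qquad z_i^1=z_i'-\varphi_i,
\]
with $\varphi_i(f,0)=0$. By Lemma~\ref{lem:cross}(a) and (b), and since $Z(0,b_i)=0$, we have $\abs{Z(f(t),b_i)}\lesssim U_i(t)$ on the support of $z_i'$ whenever $\abs t\le t_i$. The function $z_i^1$ is nonzero only where $G_i>U_i$, so $\abs{z_i^1}\lesssim H_i$. By \eqref{eq:Hhat}, $e(z^1)\lesssim\Delta+\cG_R$.

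\paragraph{The Remaining Entries}
The function $\varphi_i(f,t)$ is the product of $Z(f(t),b_i)$ and three cutoffs. Each cutoff is independent of $f$, takes values in $[0,1]$, and has derivative $O(1/\abs t)$ in $t$. By Lemma~\ref{lem:cross}(b) and the bound $U_i(t)\le\lambda_i\abs t$,
\begin{equation}\label{eq:inc_x}
\abs{\varphi_i(f,t)-\varphi_i(f,t')}\lesssim\lambda_i\abs{t-t'}\qquad\text{for }\abs t,\abs{t'}\le t_i.
\end{equation}
On the support of $\varphi_i$ we have $G_i\le2U_i$, and hence $G_i\le2H_i$. So Lemma~\ref{lem:cross}(c) and \eqref{eq:identities} give, for $f,f'\in\lip$,
\begin{equation}\label{eq:inc_f}
\frac{\abs{\varphi_i(f,t)-\varphi_i(f',t)}^2}{\pi_i^2}\lesssim\norm{f-f'}_*^{p\wedge2}\cdot\frac\Delta L\cdot\frac{H_i(t)}{\pi_i}.
\end{equation}

We symmetrize and condition on the sample. The process $\sum_j\xi_j\varphi_{i_j}(f,(Ax)_{i_j})/\pi_{i_j}$ vanishes at $x=0$. By \eqref{eq:inc_x} and \eqref{eq:inc_f}, its increments are subgaussian with respect to a constant multiple of $\delta_1+\delta_2$, where
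\[
\delta_1(x,x')^2=\sum_j\frac{\lambda_{i_j}^2(Ax-Ax')_{i_j}^2}{\pi_{i_j}^2}\qquad\text{and}\qquad\delta_2(f,f')^2=\frac{\Delta\hat H}L\norm{f-f'}_*^{p\wedge2}.
\]
By Lemma~\ref{lem:tools}(b),
\[
e(\varphi)\lesssim\E\gamma_2(X_R,\delta_1)+\E\gamma_2(\lip,\delta_2)\qquad\text{and}\qquad\E\gamma_2(X_R,\delta_1)\lesssim\cG_R.
\]
For $p>1$, Lemma~\ref{lem:lipcover} gives
\[
\gamma_2(\lip,\delta_2)\lesssim\sqrt{\frac{\Delta\hat H}L}\int_0^2\sqrt L\,s^{-1/(p\wedge2)}\,ds\lesssim\sqrt{\Delta\hat H}\le\Delta+\hat H.
\]
For $p=1$ the integral diverges, so we first replace $\lip$ with a minimal $\eps^2$-net in $\norm\cdot_*$. This changes $\varphi_i$ by $O(\eps^2\abs t)=O(\eps\abs{b_i})$, and hence $e(\varphi)$ by $O(\eps B)$. For the net, the integrand is $O(\sqrt L/(s\vee\eps))$, so we lose a factor of $\log(1/\eps)$.

Combining the three parts with \eqref{eq:Hhat}, we obtain
\[
e(z)\lesssim\Delta+\cG_R\quad(p>1),\qquad e(z)\lesssim\ell\,(\Delta+\cG_R)\quad(p=1).
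\]

\paragraph{Summing over the Radii}
Take $R=2^kB$ for $0\le k\le\lceil p\log_2(1/\eps)\rceil$. Every $x$ with $\norm{Ax}_p^p\le B/\eps^p$ lies in one of these sets $X_R$ with $B+\norm{Ax}_p^p\ge R/2$. Such $x$ therefore contribute at most $\sum_R2e(z)/R$ to the expectation in the lemma. For $p>1$, Lemma~\ref{lem:linear} shows that the $k$-th term is $O(\eps2^{-ck})$ with $c=\frac12\wedge(1-\frac1p)>0$. For $p=1$, there are $O(\ell)$ terms of size $O(\eps\ell^{5/2})$. In both cases the sum is $O(\Lambda\eps)$.

Finally, $\abs{z_i}\lesssim W(2\abs{b_i}/\eps,b_i)\lesssim\eps^{1-p}\abs{b_i}^p$ everywhere, so $\E\sup_{f,x}\abs{\Err(f,x)}\lesssim\eps^{1-p}B$. Hence the vectors $x$ with $\norm{Ax}_p^p>B/\eps^p$ contribute $O(\eps)$. \qed

\subsection{Analysis of the First Round}\label{sec:first}

In this section we prove Lemma~\ref{lem:first}. Let $\E_\mu$ denote the average over $i\sim\mu$, and let $\hat\E$ and $\hat\mu$ denote the empirical average and the empirical measure of the first-round sample. For $Y,q\in\cQ$, write $F_{Y,q}(i)=F(Y(i),P(i),q(i))$. Since $F$ is homogeneous of degree one, $\sum_iF(Y_i,P_i,q_i)=\E_\mu F_{Y,q}$.

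Let $q$ be the maximizer in Algorithm~\ref{alg:two}. The derivative of the objective at $q$ in the direction $Y-q$ is nonpositive for every $Y\in\cQ$. Therefore
\[
\hat\E F_{Y,q}\le\hat\E\Big[\frac{Y(i)P(i)}{q(i)}\Big]\le\hat\E[P(i)],
\]
where terms with $P(i)=0$ are zero. As $\E_\mu P(i)=1$, the right-hand side is at most $100$ with probability at least $0.99$. Lemma~\ref{lem:first} is thus a consequence of the following uniform bound.

\begin{lemma}\label{lem:transfer}
With probability at least $0.99$, we have $\E_\mu F_{Y,q}\lesssim1+\hat\E F_{Y,q}$ for all $Y,q\in\cQ$.
\end{lemma}

\begin{proof}
We first reduce the claim to counting. Let $a(i)=\sqrt{\rho Y(i)P(i)}$, so that
\[
F_{Y,q}(i)=\frac{a(i)^2}{\rho\,(a(i)\vee q(i))}.
\]
Let $\alpha\le\gamma$ range over the numbers $2^k\rho$ with $k\ge0$, subject to $\alpha\le D$ and $\gamma\le2D$. Define the thresholds $s_\alpha(i)=\alpha\vee\frac{\alpha^2}{\rho P(i)}\in[\alpha,\infty]$, which depend on neither $Y$ nor $q$. Let
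\begin{align*}
\cA_{\alpha\gamma}&=\{i:Y(i)\ge s_\alpha(i),\ q(i)\le\gamma\},\\
\cA'_{\alpha\gamma}&=\{i:Y(i)\ge s_\alpha(i)/(4C_2^2),\ q(i)\le3C_2^2\gamma\}.
\end{align*}
We claim that, at every $i$,
\begin{equation}\label{eq:levels}
F_{Y,q}\le P+1+8\sum_{\alpha\le\gamma}\frac{\alpha^2}{\rho\gamma}\mathbf1_{\cA_{\alpha\gamma}}\qquad\text{and}\qquad\sum_{\alpha\le\gamma}\frac{\alpha^2}{\rho\gamma}\mathbf1_{\cA'_{\alpha\gamma}}\lesssim F_{Y,q}.
\end{equation}
We omit the argument $i$ while checking this. If $Y<\rho P$ then $F_{Y,q}\le P$, and if $a<\rho$ then $F_{Y,q}\le1$. Otherwise $\rho\le a\le Y\le D$. In that case, choose $\alpha$ with $\alpha\le a<2\alpha$, and the least $\gamma\ge\alpha\vee q$. Then $i\in\cA_{\alpha\gamma}$ and $\gamma\le2(a\vee q)$, which proves the first inequality.

For the second, $i\in\cA'_{\alpha\gamma}$ implies $\alpha\lesssim a$ and $\gamma\gtrsim\alpha\vee q$. The sum over $\gamma$ is thus $O(\alpha^2/(\rho(\alpha\vee q)))$. This expression grows by a factor between $2$ and $4$ when $\alpha$ doubles, so its sum over $\alpha\lesssim a$ is $O(F_{Y,q})$.

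Next, fix $\alpha\le\gamma$ and let $t=CD\ell^3/\alpha$ for a large constant $C$. We show that, with probability at least $1-2e^{-t/5}$,
\begin{equation}\label{eq:count}
\mu(\cA_{\alpha\gamma})\le8\hat\mu(\cA'_{\alpha\gamma})+8t/m_0\qquad\text{for all }Y,q\in\cQ.
\end{equation}
Draw an independent copy of the sample. Let $n_1(S)$ and $n_2(S)$ count the draws that fall in a set $S$, in the sample and in the copy respectively. Suppose that \eqref{eq:count} fails for some $Y$ and $q$. Then $m_0\mu(\cA_{\alpha\gamma})\ge8$, and by Chebyshev's inequality, with probability at least $1/2$ over the copy,
\[
n_2(\cA_{\alpha\gamma})\ge m_0\mu(\cA_{\alpha\gamma})/2>4n_1(\cA'_{\alpha\gamma})+4t.
\]
Apply Lemma~\ref{lem:Qcover} to the set $T$ of all indices in the two samples, with $\delta=\alpha/(4C_2)$. Let $\tilde Y$ and $\tilde q$ be the approximations of $Y$ and $q$. The set
\[
S=\{i\in T:\tilde Y(i)\ge s_\alpha(i)/(2C_2),\ \tilde q(i)\le2C_2\gamma\}
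\]
satisfies $\cA_{\alpha\gamma}\cap T\subseteq S\subseteq\cA'_{\alpha\gamma}$. Consequently $n_2(S)>4n_1(S)+4t$. If $C$ is large enough, $S$ belongs to a family of at most $e^{t/2}$ sets that depends on the samples only through $T$.

Now swap the $j$-th draws of the two samples with probability $1/2$, independently for each $j$. This preserves their joint distribution, the set $T$, and the number $k=n_1(S)+n_2(S)$. The inequality $n_2(S)>4n_1(S)+4t$ forces $k>4t$ and $n_2(S)-n_1(S)>3k/5$. By Hoeffding's inequality, this has probability at most $e^{-9k/50}\le e^{-0.7t}$ for a fixed $S$. A union bound over the family proves \eqref{eq:count}.

There are $O(\ell^2)$ pairs $(\alpha,\gamma)$, and $t\ge C\ell^3$ for each of them. So \eqref{eq:count} holds for all pairs with probability at least $0.99$. Together with \eqref{eq:levels}, it gives
\[
\E_\mu F_{Y,q}\lesssim1+\hat\E F_{Y,q}+\frac{D\ell^3}{\rho m_0}\sum_{\alpha\le\gamma}\frac\alpha\gamma\lesssim1+\hat\E F_{Y,q}+\frac{D\ell^4}{\rho m_0}.
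\]
The last term is at most $1$ by the choice of $m_0$.
\end{proof}

\section{Lower Bound}

In this section we prove Theorem~\ref{thm:lower}. By Yao's principle, it is enough to give a distribution of inputs on which every deterministic algorithm with too few queries violates \eqref{eq:weak} with probability greater than $1/5$.

At a single scale, we hide a sign in the ways known from linear regression: by a biased coin \citep{CD21,PPP21} or by rare large labels \citep{MMWY22}. For $p\ge2$ we also use the device of \citet{ILTW26}, who shift nearly orthogonal vectors by a bias so that the link suppresses all but one of them. The new element is the repetition across scales.

\subsection{Hard Instance}

Let $c=c(p)>0$ be a sufficiently small constant.

\paragraph{Directions}
We need vectors $a_1,\dots,a_N,x_1,\dots,x_N\in\R^d$, with $N=\Theta(N_0)$, such that for every $k$,
\begin{equation}\label{eq:directions}
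\inner{a_k}{x_k}=1,\qquad\inner{a_l}{x_k}\le0\ \text{ for }l\ne k,\qquad\sum_l\abs{\inner{a_l}{x_k}}^p\le\Gamma.
\end{equation}
If $p<2$, or if $d$ is bounded by a constant, we take $a_k=x_k=e_k$, with $N=d$ and $\Gamma=1$.

Otherwise, we use the polynomial construction of \citet{DeV07}. Let $Q$ be a prime between $\frac12\sqrt{d-1}$ and $\sqrt{d-1}$, and let $s=\lceil3p/2\rceil+3$. Take the normalized indicator vectors $u_k\in\R^{Q^2}\subseteq\R^{d-1}$ of the graphs of the polynomials of degree less than $s$ over $\mathbb F_Q$. For large $d$, there are $Q^s\ge d^{p/2+1}$ such vectors, and their pairwise inner products lie in $[0,\theta]$, where $\theta=s/Q\le1/2$. Keep $N=\lfloor c'N_0\rfloor$ of them and set
\[
a_k=(u_k,-1)\qquad\text{and}\qquad x_k=(u_k,\theta)/(1-\theta).
\]
Then \eqref{eq:directions} holds with $\Gamma=1+N(2\theta)^p$, which is at most $c/\eps$ if $c'$ is small enough.

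\paragraph{Label Patterns}
We define an integer $K=\Theta(K_0)$ and a random variable $\beta$ with two values. Let $g(u)=\E\abs{u-\beta}^p$, which is convex.
\begin{itemize}
\item For $p<2$, let $K$ be the largest perfect square not exceeding $cK_0$, and let $\eta=K^{-1/2}\le1/10$. Let $\beta=\pm1$ with probability $\frac12\pm\eta$. Then $g(0)=1$, $g'(0)=-2p\eta$, and $g$ is minimized at some $u^*\in(0,1]$. If $p=1$, then $g(u^*)=1-2\eta$. If $1<p<2$, then $g''\le4$ on $[0,\frac12]$, so $g(u^*)\le g(\eta/2)\le1-\eta^2/2$.
\item For $p\ge2$, let $K=\lfloor(c/\eps)^{p-1}\rfloor\ge2$ and $S=(K-1)^{1/(p-1)}\le c/\eps$. Let $\beta=1+S$ with probability $1/K$, and $\beta=0$ otherwise. Then $g$ is minimized at $u^*=1$, where $g(1)=(S^{p-1}+S^p)/K\le2S$. Also, $g(0)-g(1)\ge(p-1)S^{p-1}/K\ge1/2$.
\end{itemize}
Let $C_*=2/(1-2^{-1/p})$. In every case, if $c$ is small enough, then
\begin{equation}\label{eq:gap}
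g(u)-g(u^*)\ge g(0)-g(u^*)>10\eps\big(g(u^*)+C_*^p\Gamma\big)\qquad\text{for all }u\le0.
\end{equation}

\paragraph{The Matrix and the Labels}
Let $M=\lfloor\frac14\log_2n\rfloor$, $J=8NKM$ and $h_j=2^{-j/p}$. For $l\in[N]$ and $j\in[M]$, the \emph{group} $(l,j)$ consists of $J2^j$ copies of the row $h_ja_l^\top$. There are at most $16N^2KMn^{1/4}\le n$ such rows, and we complete $A$ with zero rows.

Choose an \emph{active direction} $k\in[N]$ and signs $\sigma\in\{\pm1\}^M$ uniformly at random. Fill each group $(k,j)$ with the two values of $\sigma_jh_j\beta$, exactly in proportion to their probabilities, in an independent uniformly random order. All other labels are zero.

Any output $(\hat f,\hat x)$ makes the same prediction on all rows of a group. Call the scale $j$ \emph{wrong} if $\sigma_j$ times the prediction on group $(k,j)$ is nonpositive.

\begin{lemma}\label{lem:reduction}
If at least $M/10$ scales are wrong, then \eqref{eq:weak} fails.
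\end{lemma}

\begin{proof}
The prediction $\sigma_jh_ju$ on group $(k,j)$ incurs the loss $J2^jh_j^pg(u)=Jg(u)$. Hence $\opt\ge MJg(u^*)$.

Let $x=C_*x_k$. Let $f$ be the piecewise linear function that vanishes on $(-\infty,0]$, interpolates the values $f(C_*h_j)=\sigma_jh_ju^*$, and is constant beyond $C_*h_1$. Its slope between two consecutive scales is at most $2h_j/(C_*(h_j-h_{j+1}))=1$ in absolute value, and its slope on $[0,C_*h_M]$ is at most $1/C_*$ in absolute value. So $f\in\lip$. By \eqref{eq:directions}, the pair $(f,x)$ predicts $0$ outside the active direction, and its loss is $MJg(u^*)$. It is therefore a minimizer, and
\[
\opt=MJg(u^*),\qquad\norm{Ax^*}_p^p\le\norm{Ax}_p^p\le C_*^pMJ\Gamma.
\]
By \eqref{eq:gap}, $M/10$ wrong scales cause an excess loss greater than $\eps(\opt+\norm{Ax^*}_p^p)$.
\end{proof}

\subsection{Counting the Queries}

\begin{lemma}\label{lem:info}
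There is a constant $c_1\in(0,1)$ with the following property. Condition on $k$. If a deterministic algorithm always makes at most $c_1KM$ queries in the groups of direction $k$, then the expected number of wrong scales is at least $0.45M$.
\end{lemma}

\begin{proof}
We may assume that no entry is queried twice. By the choice of $J$, at most one eighth of any active group is read.

Let $p\ge2$. Given the previous answers, a query in an active group returns a nonzero label with probability at most $2/K$. The expected number of scales at which a nonzero label is seen is thus at most $2c_1M$. Given all the answers, the sign of every other scale is uniform, so that scale is wrong with probability at least $1/2$. The claim follows for $c_1\le1/20$.

Let $p<2$. Write $\mathbb P_\sigma$ for the distribution of the answers given $\sigma$, and $\sigma^{(j)}$ for $\sigma$ with its $j$-th sign flipped. Given the previous answers, a query in group $(k,j)$ is positive with a probability in $[\frac14,\frac34]$, and flipping $\sigma_j$ changes this probability by at most $3\eta$. Queries in other groups are unaffected. The chain rule for relative entropy gives, for every $\sigma$,
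\[
\sum_{j=1}^M\mathrm{KL}(\mathbb P_\sigma\,\|\,\mathbb P_{\sigma^{(j)}})\lesssim\eta^2\cdot c_1KM=c_1M.
\]
By Pinsker's inequality and concavity, the total variation distance between $\mathbb P_\sigma$ and $\mathbb P_{\sigma^{(j)}}$ is $O(\sqrt{c_1})$ on average over $j$. The probabilities that $j$ is wrong under $\sigma$ and under $\sigma^{(j)}$ add up to at least one minus this distance. Averaging over $\sigma$ and $j$ proves the claim for small $c_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
If the expected number of wrong scales is at least $0.45M$, then at least $M/10$ scales are wrong with probability at least $0.35/0.9>1/3$. By Lemma~\ref{lem:reduction}, the algorithm then fails with probability greater than $1/3$. In particular, Lemma~\ref{lem:info} shows that every algorithm needs more than $c_1KM=\Omega(K_0\log n)$ queries.

Consider a non-adaptive algorithm with at most $c_1NKM/10$ queries. At least nine tenths of the directions receive at most $c_1KM$ queries each. The algorithm therefore fails with probability greater than $0.9/3>1/5$. This proves the bound $\Omega(N_0K_0\log n)$.

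It remains to prove the bound $\Omega(N_0K_0)$ for adaptive algorithms. Let $p\ge2$, and suppose that the algorithm makes at most $NK/10$ queries. Consider the entries that it reads when all answers are zero. Each fixed entry is nonzero with probability at most $1/(NK)$, so all these entries are zero with probability at least $0.9$. This event is independent of $\sigma$, and on it the output is fixed. The expected number of wrong scales is again at least $0.45M$.

For $p<2$, we use $d$ groups instead, all of them active. The $j$-th group consists of $J$ copies of $e_j^\top$, with labels distributed as $\sigma_j\beta$ in exact proportions. The identity link with $x=u^*\sigma$ is a minimizer, so $\opt=dJg(u^*)$ and $\norm{Ax^*}_p^p\le dJ$. The proofs of Lemmas~\ref{lem:reduction} and~\ref{lem:info} apply with these $d$ groups in place of the $M$ scales, and they give the bound $c_1Kd$.
\end{proof}

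\section{Conclusion}

We have determined how the query complexity of active regression with an unknown Lipschitz link depends on the number of data points. A $\log n$ term is unavoidable. It multiplies $d^{\frac p2\vee1}$ when the queries are chosen in advance, and it is only added to $d^{\frac p2\vee1}$ when a second round is allowed. For $p\ge2$ and $d\ge1/\eps$, the non-adaptive bounds match up to a constant factor. Two questions about the accuracy remain open: the optimal power of $\eps$ for $1<p<2$, and the coefficient of $\log n$ for adaptive algorithms when $p\ge2$, which our results place between $\eps^{1-p}$ and $\eps^{-p}$.

\appendix

\section{Entropy Estimates}\label{sec:entropy}

\begin{proof}[Proof of Lemma~\ref{lem:lipcover}]
For $\theta\ge1$ the zero function is a cover, so let $\theta<1$. Cover the range $t_-\le\abs t\le t_+$ by $O(\log(2t_+/t_-))$ intervals of the form $\pm[s,2s]$. On each interval, take a grid of spacing $\theta s/8$ and round the values of $f$ on the grid to multiples of $\theta s/8$. The first rounded value has $O(1/\theta)$ possibilities, and each later one has $O(1)$ possibilities given its predecessor. So each interval contributes $e^{O(1/\theta)}$ patterns. Two functions with the same patterns on all intervals are within distance $\theta$ in $\norm\cdot_*$.
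\end{proof}

The next lemma is a version of the entropy estimate of \citet{BLM89}. We include a proof because we need a bound that does not depend on $n$.

\begin{lemma}\label{lem:ball}
Let $T\subseteq[n]$ satisfy $\log\abs T\lesssim\ell$, and let $0<h\le D$. The ball $\{x:\norm{Ax}_p\le1\}$ has a cover of size $\exp(O(\ell D/h))$ and radius $\frac12(h/d)^{1/p}$ in the seminorm $\max_{i\in T}\abs{\inner{v_i}x}$.
\end{lemma}

\begin{proof}
Let $r=2+\log d$ and $\norm x_T=\max_{i\in T}\abs{\inner{v_i}x}\vee\norm x_{w,r}$. A standard Gaussian vector satisfies $\E\norm g_T\lesssim\sqrt{\log(2\abs T)}+d^{1/r}\sqrt r\lesssim\sqrt\ell$.

For $p\ge2$, the ball lies in $d^{1/2-1/p}B_2^d$. By Lemma~\ref{lem:tools}(c), the logarithm of the covering number is $O(\ell d/h^{2/p})=O(\ell(D/h)^{2/p})=O(\ell D/h)$.

For $p<2$, the ball has diameter at most $2$ in $\norm\cdot_T$, since $\norm x_T\le\norm x_2\le\norm{Ax}_p$. Consider a subset of the ball of diameter at most $s\le2$ in $\norm\cdot_T$, and let $x$ be the difference of two of its points. Splitting the sum $\sum_iw_i\inner{v_i}x^2$ according to whether $\abs{\inner{v_i}x}\le s$, we get
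\[
\norm x_2^2\le s^{2-p}\norm x_{w,p}^p+s^{2-r}\norm x_{w,r}^r\le2^ps^{2-p}+s^2\lesssim s^{2-p}.
\]
By Lemma~\ref{lem:tools}(c), the subset splits into $\exp(O(\ell/s^p))$ pieces of diameter at most $s/2$. Start with $s=2$ and repeat until the diameter is at most $\frac12(h/d)^{1/p}$. The exponents form a geometric series with sum $O(\ell d/h)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Qcover}]
We apply Maurey's empirical method separately to each level set. Let $h$ range over the numbers $2^k\delta\le D$ with $k\ge0$. For $\norm{Ax}_p\le1$, let $x_h$ be a nearest point in the cover given by Lemma~\ref{lem:ball}, and define
\[
Y_x(i)=\frac{\abs{(Ax)_i}^p}{\mu_i}=d\abs{\inner{v_i}x}^p,\qquad S_h(x)=\{i\in T:d\abs{\inner{v_i}{x_h}}^p\ge h\}.
\]
On $T$ we have $\{Y_x\ge2^ph\}\subseteq S_h(x)\subseteq\{Y_x\ge2^{-p}h\}$. Summing over the levels gives
\begin{equation}\label{eq:sandwich}
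2^{-p-1}Y_x-\frac\delta2\le\sum_hh\,\mathbf1_{S_h(x)}\le2^{p+1}Y_x.
\end{equation}

Every $q\in\cQ$ has the form $q(i)=\E_{x\sim\nu}Y_x(i)$ for some finitely supported distribution $\nu$ on the ball. For each $h$, draw $k_h=\lceil C\ell h/\delta\rceil$ independent points $x^{h,1},\dots,x^{h,k_h}$ from $\nu$, and put
\[
\tilde q=\sum_h\frac h{k_h}\sum_{j=1}^{k_h}\mathbf1_{S_h(x^{h,j})}.
\]
Each $\tilde q(i)$ is a sum of independent terms in $[0,\delta/(C\ell)]$. By Bernstein's inequality and a union bound, if $C$ is large enough, some outcome satisfies
\[
\abs{\tilde q(i)-\E\tilde q(i)}\le\tfrac12\E\tilde q(i)+\tfrac\delta2\qquad\text{for all }i\in T.
\]
By \eqref{eq:sandwich}, this outcome satisfies $2^{-p-2}q(i)-\delta\le\tilde q(i)\le2^{p+2}q(i)+\delta$ on $T$.

Finally, $S_h(x)$ takes at most $\exp(O(\ell D/h))$ different values as $x$ varies. The logarithm of the number of possible functions $\tilde q$, over all $\nu$, is therefore
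\[
O\Big(\sum_hk_h\cdot\frac{\ell D}h\Big)=O\Big(\frac D\delta\,\ell^2\log\frac{2D}\delta\Big).\qedhere
\]
\end{proof}

\end{document}
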